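\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\GR}{GR}
\newcommand{\Qam}{\Q^{\oplus}}
\newcommand{\bQ}{\underline{\Q}}
\newcommand{\bR}{\underline{\R}}

\title{Subrank of Matrix Multiplication and Lower Bounds on Tensor Rank}
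\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subrank of $n\times n$ matrix multiplication lies between Behrend's bound $n^2 2^{-O(\sqrt{\log n})}$ and the geometric rank $\lceil 3n^2/4\rceil$. We tie the problem of closing this gap to lower bounds on tensor rank. We prove that matrix multiplication attains its geometric rank, up to a constant factor, in the presence of a catalyst: there is an $s\times s\times s$ tensor $S$ such that $S\otimes\langle n,n,n\rangle$ has subrank $\Omega(sn^2)$. It follows that an $o(n^2)$ bound on the subrank per copy, which for zeroing out is the Ruzsa--Szemer\'edi theorem, would give explicit tensors of superlinear rank. In the other direction, we prove that Strassen's asymptotic rank conjecture implies that the subrank is $n^2 2^{-o(\sqrt{\log n})}$, beyond Behrend's bound. Only one family of very sparse tensors, and only the spectral points that are minimal on matrix multiplication, are needed for this.
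\end{abstract}

\section{Introduction}

The subrank of a bilinear map counts the independent scalar multiplications that one evaluation of the map can perform. Kopparty, Moshkovitz and Zuiddam~\cite{KMZ} introduced geometric rank and used it to show that the \emph{border} subrank of $n\times n$ matrix multiplication is exactly $\lceil 3n^2/4\rceil$. They left open the subrank itself, and even its order of growth is unknown. The known lower bounds come from Behrend's progression-free sets. The natural guess for an upper bound is $o(n^2)$, a linear-algebraic form of the Ruzsa--Szemer\'edi theorem. In this paper, we:
\begin{itemize}
\item show that the Ruzsa--Szemer\'edi obstruction disappears after tensoring with a suitable sparse tensor, which we call a \emph{catalyst},
\item deduce that an $o(n^2)$ upper bound that is stable under direct sums, or any upper bound of Kelley--Meka strength, gives a superlinear lower bound on the rank of explicit tensors,
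\item and prove that Behrend's bound is not optimal for the subrank unless the asymptotic rank conjecture fails, and fails in a very specific way.
\end{itemize}
We do not determine the order of growth of the subrank, and we do not improve the unconditional bounds on it. What we prove unconditionally are inequalities between the subrank of matrix multiplication and the rank of other tensors. They show that progress on the first problem is closely linked to two central problems of algebraic complexity.

\subsection{Zigzag tensors}

We write tensors as trilinear forms over an arbitrary field $\FF$. The simplest catalysts are the Kronecker powers of the \emph{zigzag tensors}
\[
Z_K=\sum_{p=1}^{K}x_p\,y_p\,z_p+\sum_{p=2}^{K-1}x_p\,y_{p+1}\,z_{p-1}\ \in\ \FF^{K\times K\times K}\qquad(K\ge 3).
\]
Thus $Z_K$ is the identity tensor together with one shifted diagonal.

\begin{example}
We have
\[
Z_4=x_1y_1z_1+x_2y_2z_2+x_3y_3z_3+x_4y_4z_4+x_2y_3z_1+x_3y_4z_2 .
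\]
\end{example}

The two diagonals stand for the two possible carries in the addition of two digits. Behrend's construction forbids carries and so loses a constant factor for every digit. The zigzag tensor absorbs the carry, and the loss per digit falls to $K/(K-2)$. The price is that the catalyst has to be produced, and this is where its rank enters.

\subsection{Overview: notions of subrank}

We first recall what is known. Logarithms are to base two. We write $S\le T$ if $S$ is obtained from $T$ by linear substitutions in the three groups of variables, and $I_r=\sum_{i=1}^r x_iy_iz_i$. The rank $\R(T)$ is the least $r$ with $T\le I_r$, and the subrank $\Q(T)$ is the largest $r$ with $I_r\le T$. Replacing $\le$ by degeneration $\unlhd$ gives the border rank $\bR(T)$ and the border subrank $\bQ(T)$. The matrix multiplication tensors are
\[
\langle e,h,\ell\rangle=\sum_{u=1}^{e}\sum_{v=1}^{h}\sum_{w=1}^{\ell}x_{uv}\,y_{vw}\,z_{wu},\qquad M_n=\langle n,n,n\rangle .
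\]

\paragraph{Border subrank and geometric rank.}
The geometric rank $\GR(T)$ is the codimension of the variety $\{(x,y)\mid T(x,y,\cdot)=0\}$ over $\overline{\FF}$. By~\cite{Str87} and~\cite{KMZ}, for $e\le h\le\ell$,
\[
\tfrac34\,eh\ \le\ \bQ(\langle e,h,\ell\rangle)=\GR(\langle e,h,\ell\rangle)\ \le\ eh .
\]
In particular, no parameter that bounds the border subrank from above can show that $\Q(M_n)=o(n^2)$.

\paragraph{Zeroing out.}
The most elementary restrictions set some of the variables to zero. Alman and B\l asiok~\cite{AB} showed that finding the largest diagonal that can be obtained from $M_n$ in this way is equivalent to the Ruzsa--Szemer\'edi problem. Such a diagonal therefore has size $o(n^2)$~\cite{RS}, and Behrend's construction~\cite{Beh} gives
\begin{equation}\label{eq:behrend}
\Q(M_n)\ \ge\ n^2\,2^{-O(\sqrt{\log n})}.
\end{equation}
The constants in bounds of this type have been improved in recent years~\cite{LS,Gre,EHPS}, but the shape has not changed. To our knowledge, general restrictions have never been shown to do better than~\eqref{eq:behrend}.

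\paragraph{Amortized subrank.}
Subrank is superadditive under direct sums, and it need not be additive~\cite{DMZ}. We define the \emph{amortized subrank} by
\[
\Qam(T)=\lim_{k\to\infty}\frac{\Q(T^{\oplus k})}{k}=\sup_{k\ge1}\frac{\Q(T^{\oplus k})}{k}.
\]
Many upper bounds on $\Q$ are also upper bounds on $\Qam$. Geometric rank is additive, so $\Qam(M_n)\le\lceil 3n^2/4\rceil$. The size of the largest diagonal obtained by zeroing out is additive as well. Hence the Ruzsa--Szemer\'edi theorem says exactly that the zeroing-out version of $\Qam(M_n)$ is $o(n^2)$.

\subsection{Connections to complexity theory}

\paragraph{Explicit tensors of high rank.}
Most tensors in $\FF^{N\times N\times N}$ have rank $\Omega(N^2)$. It is a long-standing problem to construct, in polynomial time, $0/1$ tensors of rank $\omega(N)$. Over arbitrary fields, lower bounds of about $3N$ are known~\cite{AFT}, and rank methods cannot go beyond $O(N)$~\cite{EGOW}. Pratt~\cite{Pra} used the triangle removal lemma to show that the group-theoretic approach to matrix multiplication cannot give linear bounds. This is the closest earlier link that we know between removal lemmas and superlinear rank. It concerns one family of algorithms, whereas our statements concern tensor rank itself.

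\paragraph{The asymptotic rank conjecture.}
A tensor is \emph{tight} if its three groups of variables have injective integer labelings that sum to zero on every term. It is \emph{concise} if its three flattenings have full rank. Strassen's asymptotic rank conjecture~\cite{Str94,CGLVW} states that every tight concise $T\in\FF^{K\times K\times K}$ satisfies $\R(T^{\otimes D})=K^{D+o(D)}$. It implies that the exponent of matrix multiplication is $2$, and it is incompatible with the set cover conjecture~\cite{BK}.

The conjecture can be stated in terms of \emph{spectral points}. These are the nonnegative functions $\varphi$ on tensors that are monotone under $\le$, additive under $\oplus$, multiplicative under $\otimes$, and have $\varphi(I_1)=1$. It says that $\varphi(T)\le K$ for every such $\varphi$. Every spectral point has $\varphi(M_2)\ge4$, and we call $\varphi$ \emph{minimal} if $\varphi(M_2)=4$. The flattening ranks and the quantum functionals~\cite{CVZ} are minimal, and they never exceed the largest dimension. Some minimal points are known to be determined by their values on matrix multiplication~\cite{ALP}.

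\subsection{Our results}

\paragraph{Catalysis.}
Our first result says that, with a catalyst, geometric rank gives the right order of magnitude for the exact subrank (see Theorem~\ref{thm:cat}).

\begin{main}\label{main:cat}
For any positive integers $e\le h\le\ell$ there is a tight tensor $S\in\{0,1\}^{s\times s\times s}$ such that
\[
\Q\bigl(S\otimes\langle e,h,\ell\rangle\bigr)\ \ge\ \frac{s\,eh}{1200}\ \ge\ \frac{s\cdot\GR(\langle e,h,\ell\rangle)}{1200}.
\]
\end{main}

This is optimal up to the constant, since one leg of the product has dimension $s\,eh$. The restriction is a zeroing out. With $I_s$ in place of $S$, a zeroing out of $I_s\otimes M_n$ gives only $o(sn^2)$.

\paragraph{Amortized subrank.}
Producing the catalyst from an identity tensor turns Theorem~\ref{main:cat} into a trade-off (see Theorem~\ref{thm:am}).

\begin{main}\label{main:am}
There are tensors $T_N\in\{0,1\}^{N\times N\times N}$, computable in time polynomial in $N$, and integers $n=n(N)\to\infty$ such that, over every field and for all large $N$,
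\[
\frac{\R(T_N)}{N}\cdot\frac{\Qam(M_n)}{n^2}\ \ge\ \frac1{600}.
\]
In particular, if $\Qam(M_n)=o(n^2)$, then $\R(T_N)=\omega(N)$.
\end{main}

So extending the Ruzsa--Szemer\'edi theorem from zeroing out to arbitrary restrictions, in its amortized form, would solve the problem of superlinear tensor rank.

\paragraph{Beyond Behrend's bound.}
Define
\begin{equation}\label{eq:gamma}
\gamma=\inf_{K\ge3}\ \max_{\varphi\text{ minimal}}\ \frac{\varphi(Z_K)}{K-2}.
\end{equation}
Then $1\le\gamma\le2$. This number controls the constant in Behrend's bound (see Theorem~\ref{thm:spec}).

\begin{main}\label{main:spec}
Over every field,
\[
\Q(M_n)\ \ge\ n^2\,2^{-\left(2\sqrt{2\log\gamma}\,+\,o(1)\right)\sqrt{\log n}} .
\]
In particular, the asymptotic rank conjecture implies that $\Q(M_n)\ge n^2\,2^{-o(\sqrt{\log n})}$.
\end{main}

Only minimal spectral points occur in~\eqref{eq:gamma}, so the hypothesis $\gamma=1$ does not assume that the exponent of matrix multiplication is $2$. Conversely, suppose that Behrend's bound is optimal for the subrank. Then some spectral point is minimal on matrix multiplication and exceeds the dimension on a zigzag tensor (Corollary~\ref{cor:spec}).

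\paragraph{Nearly linear rank.}
Stronger upper bounds on the rank of the catalysts give much larger subrank, with no amortization (see Theorem~\ref{thm:lin}).

\begin{main}\label{main:lin}
Write $N=K^K$. If $\R(Z_K^{\otimes K})\le N(\log N)^{O(1)}$, then
\[
\Q(M_n)\ \ge\ n^2\,2^{-O((\log\log n)^2)} .
\]
\end{main}

Savings of the form $2^{-(\log n)^{c}}$ are now known for progressions~\cite{KM} and for corners~\cite{JLLOS}. By Theorem~\ref{main:lin}, such a saving for $\Q(M_n)$ would show that the explicit $N\times N\times N$ tensors $Z_K^{\otimes K}$ do not have nearly linear rank.

\paragraph{Methods.}
The proofs are short. They use Behrend's quadratic form~\cite{Beh}, and they cut it into periodic layers as in the graphs of Fischer et al.~\cite{FLN}. They also use a greedy lattice in the style of Rogers~\cite{Rog} and Strassen's duality theorem~\cite{Str88}. Handling carries is a familiar step in constructions of corner-free sets~\cite{LS,Gre}. The new step is to store the carries in a second tensor, whose cost is then measured by its rank.

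\subsection*{Organization of this paper}

Section~\ref{sec:def} defines the catalysts. Section~\ref{sec:key} proves the basic inequality, and Section~\ref{sec:const} chooses a catalyst for which the loss is constant. Sections~\ref{sec:am}, \ref{sec:spec} and~\ref{sec:lin} derive Theorems~\ref{main:am}, \ref{main:spec} and~\ref{main:lin}. Section~\ref{sec:gr} uses geometric rank to show that zigzag tensors do not have minimal border rank. Section~\ref{sec:open} lists open problems.

\section{Carry tensors}\label{sec:def}

In this section we fix notation and define the catalysts.

\paragraph{Notation about tensors.}
We use the following standard facts without comment. The relation $\le$ is compatible with $\oplus$ and with the Kronecker product $\otimes$. Up to relabeling variables, $I_k\otimes T=T^{\oplus k}$ and $M_a\otimes M_b=M_{ab}$. The subrank $\Q(M_n)$ is nondecreasing in $n$, and keeping only the variables $x_{uu},y_{uu},z_{uu}$ shows that $\Q(M_n)\ge n$. We write $|\cdot|$ for the Euclidean norm of a vector and for the size of a set.

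\begin{definition}
A \emph{digit system} is a triple $\cD=(\Lambda,\Lambda_0,\Sigma)$, where
\begin{itemize}
\item $\Lambda\subseteq\RR^D$ is a lattice in which every nonzero vector has norm at least $1$,
\item $\Lambda_0\subseteq\Lambda$ is a sublattice of finite index,
\item $\Sigma\subseteq\Lambda$ contains exactly one element of each coset of $\Lambda_0$.
\end{itemize}
Its \emph{order} is $|\Sigma|$ and its \emph{radius} is $\max_{u\in\Sigma}|u|$. Its set of \emph{carries} is
\[
\Delta=\{u+v-w\mid u,v,w\in\Sigma\}\cap\Lambda_0 .
\]
For a finite set $P\subseteq\Lambda_0$, the \emph{carry tensor} is
\[
S(\cD,P)=\sum_{p\in P}\sum_{c\in\Delta}x_p\,y_{p+c}\,z_{p-c}.
\]
\end{definition}

The carry tensor has format $|P|\times|P+\Delta|\times|P-\Delta|$. It is tight. Indeed, choose a homomorphism $\lambda\colon\Lambda_0\to\ZZ$ that is injective on the finitely many indices that occur, and label $x_p$, $y_q$, $z_r$ by $-2\lambda(p)$, $\lambda(q)$, $\lambda(r)$.

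\begin{example}\label{ex:zig}
Let $m\ge2$, and take $\Lambda=\ZZ^D$, $\Lambda_0=m\ZZ^D$ and $\Sigma=\{0,\ldots,m-1\}^D$. The order is $m^D$, the radius is at most $m\sqrt D$, and $\Delta=\{0,m\}^D$. Let $P=m\cdot\{2,\ldots,K-1\}^D$. After dividing all indices by $m$, the tensor $S(\cD,P)$ is $Z_K^{\otimes D}$ with the variables $x_p$, $p\notin\{2,\ldots,K-1\}^D$, set to zero.
\end{example}

The zigzag tensor itself is tight, with labels $-2p$, $q$, $r$. It is also concise: every variable occurs, and any two variables of a term determine the third, so in each direction the slices are nonzero and have disjoint supports.

\section{Carry tensors are catalysts}\label{sec:key}

All our results come from the following inequality. Its loss $L$ depends only on the radius of the digit system. It does not otherwise depend on the dimension $D$.

\begin{theorem}\label{thm:key}
Let $\cD$ be a digit system of order $n$ and radius at most $\rho$, and let $L\ge72\rho^2+2$ be an integer. Then for every finite $P\subseteq\Lambda_0$ and every $1\le e\le n$,
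\[
\Q\bigl(S(\cD,P)\otimes\langle e,n,n\rangle\bigr)\ \ge\ \frac{|P|\,en}{L}.
\]
The restriction is a zeroing out.
\end{theorem}

\begin{proof}
Fix $U\subseteq\Sigma$ of size $e$, and index $\langle e,n,n\rangle$ by $u\in U$ and $v,w\in\Sigma$. The product is
\[
\sum_{p\in P}\ \sum_{c\in\Delta}\ \sum_{u\in U}\ \sum_{v,w\in\Sigma}\ x_{p,u,v}\;y_{p+c,v,w}\;z_{p-c,w,u}.
\]
We give every variable a \emph{position} in $\Lambda$:
\[
t(x_{p,u,v})=p+u-v,\qquad t(y_{q,v,w})=q+w-2v,\qquad t(z_{r,w,u})=r+2u-w .
\]
We give the term indexed by $(p,c,u,v,w)$ the \emph{defect}
\[
d=c+w-u-v\in\Lambda .
\]
Let $t_1,t_2,t_3$ be the positions of the three variables of this term. Substituting $q=p+c$ and $r=p-c$ gives $t_2=t_1+d$ and $t_3=t_1-d$. Therefore
\begin{equation}\label{eq:par}
|t_2|^2+|t_3|^2-2|t_1|^2=2|d|^2 .
\end{equation}
Every carry has norm at most $3\rho$, so $|d|\le6\rho$. Nonzero vectors of $\Lambda$ have norm at least $1$. Hence
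\begin{equation}\label{eq:gap}
d\ne0\quad\Longrightarrow\quad 2\le2|d|^2\le L-2 .
\end{equation}

We first count the terms of defect zero. These are the terms with $w\equiv u+v\pmod{\Lambda_0}$ and $c=u+v-w$. Given $(p,u,v)$, there is exactly one such $w\in\Sigma$, and the corresponding $c$ lies in $\Delta$. So there are $|P|\,en$ terms of defect zero, and no two share an $x$-variable. They share no $y$-variable either: the index $(q,v,w)$ determines $u\equiv w-v$, then $c$, and then $p=q-c$. In the same way, $(r,w,u)$ determines $v$, $c$ and $p$.

Now fix $\theta\in\{0,\ldots,L-1\}$. Keep the variables whose position $t$ satisfies
\[
\bigl\lfloor|t|^2\bigr\rfloor\equiv\theta\pmod L,
\]
and set all the others to zero. For a surviving term, write $|t_i|^2=\theta+Lk_i+f_i$ with $k_i\in\ZZ$ and $0\le f_i<1$. By~\eqref{eq:par},
\[
2|d|^2=L(k_2+k_3-2k_1)+(f_2+f_3-2f_1).
\]
The last bracket lies strictly between $-2$ and $2$. So $2|d|^2$ is at distance less than $2$ from a multiple of $L$, and~\eqref{eq:gap} forces $d=0$. The surviving terms therefore use pairwise disjoint variables, and they form an identity tensor.

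A term of defect zero has $t_1=t_2=t_3$, so it survives for exactly one value of $\theta$. For some $\theta$, at least $|P|\,en/L$ terms survive.
\end{proof}

\begin{corollary}\label{cor:zig}
For all $K\ge3$, $m\ge2$ and $D\ge1$,
\[
\Q\bigl(Z_K^{\otimes D}\otimes M_{m^D}\bigr)\ \ge\ \frac{(K-2)^D\,m^{2D}}{74\,D\,m^2}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:key} to Example~\ref{ex:zig}, with $e=n=m^D$ and $L=74Dm^2$.
\end{proof}

\section{Catalysts with constant loss}\label{sec:const}

To make $L$ constant, we need digit systems of large order and bounded radius. They come from the following greedy argument, which is in the style of~\cite{Rog}.

\begin{lemma}\label{lem:lattice}
For every $D\ge1$ there is a digit system $(\Lambda,2\Lambda,\Sigma)$ with $\Lambda\subseteq\QQ^D$, of order $2^D$ and radius less than $2$. It can be computed from $D$.
\end{lemma}

\begin{proof}
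Start with $\Lambda=\ZZ^D$. Suppose that some coset $v+2\Lambda$, with $v\in\Lambda$, consists entirely of vectors of norm at least $2$. Then $v\notin2\Lambda$, and
\[
\Lambda'=\Lambda\cup\bigl(\tfrac12v+\Lambda\bigr)
\]
is a lattice that contains $\Lambda$ with index $2$. The new vectors are halves of vectors in $v+2\Lambda$, so they have norm at least $1$. Replace $\Lambda$ by $\Lambda'$ and repeat.

Each step halves the covolume. The open balls of radius $\frac12$ around the lattice points remain disjoint, so the covolume is at least the volume of such a ball. Hence the process stops. At that point every coset of $2\Lambda$ in $\Lambda$ contains a vector of norm less than $2$, and we choose one from each coset to form $\Sigma$. Each step only requires listing the vectors of norm less than $2$ in a rational lattice, so the construction is effective.
\end{proof}

\begin{theorem}\label{thm:cat}
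Let $n=2^D$ with $D\ge1$. There is a tight tensor $S_n\in\{0,1\}^{s\times s\times s}$, computable from $n$, such that for every $1\le e\le n$ and over every field,
\[
\Q\bigl(S_n\otimes\langle e,n,n\rangle\bigr)\ \ge\ \frac{s\,en}{300}.
\]
\end{theorem}

\begin{proof}
Let $\cD$ be given by Lemma~\ref{lem:lattice}. Identify $\Lambda_0=2\Lambda$ with $\ZZ^D$ by choosing a basis. Let $B$ bound the absolute values of the coordinates of all carries, and let $P=\{1,\ldots,k\}^D$. Then $|P\pm\Delta|\le(k+2B)^D$. Choose $k$ so large that
\[
s:=\max\{|P|,\,|P+\Delta|,\,|P-\Delta|\}\le\tfrac{30}{29}\,|P| .
\]
Let $S_n$ be $S(\cD,P)$, padded with zeros to format $s\times s\times s$. Theorem~\ref{thm:key}, with $\rho=2$ and $L=290$, gives subrank at least $|P|\,en/290\ge s\,en/300$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cat}]
If $h=1$, take $S=I_1$. Otherwise let $n$ be the largest power of two with $n\le h$, and let $e'=\min\{e,n\}$. Then $n\ge h/2$, $e'\ge e/2$ and $\langle e',n,n\rangle\le\langle e,h,\ell\rangle$. Take $S=S_n$ and apply Theorem~\ref{thm:cat}. The second inequality holds because $\GR(\langle e,h,\ell\rangle)\le eh$.
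\end{proof}

\section{Amortized subrank versus tensor rank}\label{sec:am}

A rank decomposition of a catalyst produces it from an identity tensor. This gives the following trade-off.

\begin{lemma}\label{lem:trade}
For all nonzero tensors $S$ and $T$ and all $k\ge1$,
\[
\R(S^{\oplus k})\cdot\Qam(T)\ \ge\ k\cdot\Q(S\otimes T).
\]
\end{lemma}

\begin{proof}
Let $r=\R(S^{\oplus k})$. Then $(S\otimes T)^{\oplus k}\le I_r\otimes T=T^{\oplus r}$. Hence
\[
k\cdot\Q(S\otimes T)\le\Q\bigl((S\otimes T)^{\oplus k}\bigr)\le\Q(T^{\oplus r})\le r\cdot\Qam(T).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:am}
There are tensors $T_N\in\{0,1\}^{N\times N\times N}$, computable in time polynomial in $N$, and integers $n=n(N)\to\infty$ such that, over every field and for all large $N$,
\[
\R(T_N)\ \ge\ \frac{N}{600}\cdot\frac{n^2}{\Qam(M_n)} .
\]
\end{theorem}

\begin{proof}
Fix an algorithm that prints the tensors $S_2,S_4,S_8,\ldots$ of Theorem~\ref{thm:cat} one after another, entry by entry. Given $N$, run it for $N$ steps, and let $S_n$ be the last tensor that has been printed completely. This is well defined for large $N$, and $n\to\infty$ as $N\to\infty$. The side length $s$ of $S_n$ is at most $N$.

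Let $k=\lfloor N/s\rfloor$, so that $ks\ge N/2$. Let $T_N$ be $S_n^{\oplus k}$, padded with zeros to format $N\times N\times N$. It is computable in polynomial time. By Lemma~\ref{lem:trade} and Theorem~\ref{thm:cat},
\[
\R(T_N)\cdot\Qam(M_n)\ \ge\ \frac{k\,s\,n^2}{300}\ \ge\ \frac{N n^2}{600}.\qedhere
\]
\end{proof}

\begin{remark}
At the cost of a logarithmic factor one can use a tensor given by a formula. Put $N=K^K$ and $n=2^K$, and take $D=K$ and $m=2$ in Corollary~\ref{cor:zig}. Since $(1-2/K)^K\ge1/27$ for $K\ge3$, Lemma~\ref{lem:trade} gives
\[
\R(Z_K^{\otimes K})\ \ge\ \frac{N}{8000}\cdot\frac{n^2}{\Qam(M_n)\,\log n}.
\]
\end{remark}

\section{Subrank versus the asymptotic spectrum}\label{sec:spec}

In this section we produce the catalyst from matrix multiplication itself. Let $\cX$ be the set of spectral points over $\FF$, with the topology of pointwise convergence. We use the following theorem of Strassen.

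\begin{theorem}[Strassen duality~\cite{Str88}]\label{thm:dual}
The space $\cX$ is compact. If $S$ and $T$ are nonzero tensors with $\varphi(S)\le\varphi(T)$ for all $\varphi\in\cX$, then there are positive integers $a_D=2^{o(D)}$ such that
\[
S^{\otimes D}\le I_{a_D}\otimes T^{\otimes D}\qquad\text{for all }D\ge1 .
\]
\end{theorem}

Every $\varphi\in\cX$ satisfies $\Q(T)\le\varphi(T)\le\R(T)$. By~\eqref{eq:behrend}, $\varphi(M_2)^j=\varphi(M_{2^j})\ge4^{j-o(j)}$, and so $\varphi(M_2)\ge4$. The minimal points form a closed subset of $\cX$ that contains the flattening ranks. Hence the maximum in~\eqref{eq:gamma} is attained and is at least $K/(K-2)$. Since $\R(Z_K)\le2K-2$, we get $1\le\gamma\le2$.

The next lemma explains why only minimal points matter. A point that is not minimal gains a factor from every copy of $M_2$, and finitely many copies are enough to pay for $Z_K$.

\begin{lemma}\label{lem:produce}
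Let $g>\gamma$ be rational. There are $K\ge3$, an integer $J\ge1$, and positive integers $N_D$ with
\[
N_D^2\le\bigl(gJ(K-2)\bigr)^D\,2^{o(D)}
\qquad\text{and}\qquad
I_{J^D}\otimes Z_K^{\otimes D}\le M_{N_D}\quad\text{for all }D\ge1 .
\]
\end{lemma}

\begin{proof}
Write $g=a/b$ with positive integers $a>b$. Choose $K$ such that $\varphi(Z_K)<g(K-2)$ for all minimal $\varphi$. The set
\[
\mathcal{U}=\{\varphi\in\cX\mid\varphi(Z_K)\ge g(K-2)\}
\]
is compact and contains no minimal point. So there is a $\delta>0$ with $\varphi(M_2)\ge4(1+\delta)$ for all $\varphi\in\mathcal{U}$. Choose $j$ with $(1+\delta)^j\ge6$. We claim that
\begin{equation}\label{eq:spec}
b\,4^j\,\varphi(Z_K)\ \le\ a(K-2)\,\varphi(M_2)^j\qquad\text{for all }\varphi\in\cX .
\end{equation}
For $\varphi\notin\mathcal{U}$ this follows from $b\,\varphi(Z_K)<a(K-2)$ and $\varphi(M_2)\ge4$. For $\varphi\in\mathcal{U}$ it follows from $\varphi(Z_K)\le2K\le6(K-2)$, $\varphi(M_2)^j\ge6\cdot4^j$ and $b\le a$.

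Put $J=b\,4^j$. By~\eqref{eq:spec}, Theorem~\ref{thm:dual} applies to $I_J\otimes Z_K$ and $I_{a(K-2)}\otimes M_{2^j}$. It gives
\[
I_{J^D}\otimes Z_K^{\otimes D}\ \le\ I_{r_D}\otimes M_{2^{jD}},\qquad r_D=\bigl(a(K-2)\bigr)^D\,2^{o(D)} .
\]
Let $L_D$ be the least integer with $I_{r_D}\le M_{L_D}$. By~\eqref{eq:behrend}, $L_D^2\le r_D^{1+o(1)}=r_D\,2^{o(D)}$. Take $N_D=L_D\,2^{jD}$, and note that $a\,4^j=gJ$.
\end{proof}

\begin{theorem}\label{thm:spec}
We have
\[
\Q(M_n)\ \ge\ n^2\,2^{-\left(2\sqrt{2\log\gamma}\,+\,o(1)\right)\sqrt{\log n}} .
\]
\end{theorem}

\begin{proof}
Fix a rational $g>\gamma$, and take $K$, $J$ and $N_D$ from Lemma~\ref{lem:produce}. For every $m\ge2$,
\[
M_{N_Dm^D}\ \ge\ I_{J^D}\otimes Z_K^{\otimes D}\otimes M_{m^D}.
\]
By Corollary~\ref{cor:zig} and the bound on $N_D$,
\begin{equation}\label{eq:twoparam}
\Q(M_{N_Dm^D})\ \ge\ \frac{J^D(K-2)^Dm^{2D}}{74\,D\,m^2}\ \ge\ \frac{(N_Dm^D)^2}{g^D\,2^{o(D)}\,m^2},
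\end{equation}
where the term $o(D)$ does not depend on $m$.

Given a large $n$, put
\[
D=\Bigl\lfloor\sqrt{2\log n/\log g}\Bigr\rfloor,\qquad m=\bigl\lfloor(n/N_D)^{1/D}\bigr\rfloor .
\]
We have $N_D^{1/D}=O(1)$ and $n^{1/D}=2^{\Theta(D)}$, so $m\ge\max\{D,2\}$ for large $n$. It follows that
\[
n\ \ge\ N_Dm^D\ \ge\ n\,(1+1/m)^{-D}\ \ge\ n/3 .
\]
Also $\log m\le(\log n)/D$. Now~\eqref{eq:twoparam} gives
\[
\log\frac{n^2}{\Q(M_n)}\ \le\ D\log g+\frac{2\log n}{D}+o(D)=\bigl(2\sqrt{2\log g}+o(1)\bigr)\sqrt{\log n}.
\]
This holds for every rational $g>\gamma$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:spec}]
It remains to prove the last assertion. The tensor $Z_K$ is tight and concise. If the asymptotic rank conjecture holds, then $\varphi(Z_K)^D\le\R(Z_K^{\otimes D})=K^{D+o(D)}$ for every $\varphi\in\cX$. Thus $\varphi(Z_K)\le K$ for all $K$, and $\gamma=1$.
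\end{proof}

\begin{corollary}\label{cor:spec}
Suppose that for some $c>0$ we have $\Q(M_n)\le n^2\,2^{-c\sqrt{\log n}}$ for infinitely many $n$. Then for every large $K$ there is a spectral point $\varphi$ with $\varphi(M_2)=4$ and $\varphi(Z_K)>K$. For each such $K$ there is a $\delta>0$ such that $\R(Z_K^{\otimes D})\ge N^{1+\delta}$ for all $D$, where $N=K^D$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:spec} gives $\gamma\ge2^{c^2/8}>1$. For every $K\ge3$, some minimal $\varphi$ has $\varphi(Z_K)\ge\gamma(K-2)$, and this exceeds $K$ when $K$ is large. Finally, $\R(Z_K^{\otimes D})\ge\varphi(Z_K)^D$.
\end{proof}

\section{Subrank versus nearly linear rank}\label{sec:lin}

The catalyst can be polynomially smaller than the matrices on which it acts. It can therefore be produced by a recursive use of the construction. Since $K\le\log(K^K)\le K^2$, the following is a restatement of Theorem~\ref{main:lin}.

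\begin{theorem}\label{thm:lin}
Suppose that there is an integer $A\ge1$ with $\R(Z_K^{\otimes K})\le K^{K+A}$ for all $K\ge3$. Then
\[
\Q(M_n)\ \ge\ n^2\,2^{-O((\log\log n)^2)} .
\]
\end{theorem}

\begin{proof}
Put $f(n)=n^2/\Q(M_n)$. Let $n$ be large, and let $K$ be the largest integer with $K^{2K+A}\le n$. Let $L$ be the least integer with $\Q(M_L)\ge K^{K+A}$. Then $2\le L\le K^{K+A}$ and $Z_K^{\otimes K}\le M_L$. By the minimality of $L$,
\begin{equation}\label{eq:L}
L^2\ \le\ 4(L-1)^2\ =\ 4\,\Q(M_{L-1})\,f(L-1)\ \le\ 4K^{K+A}f(L-1).
\end{equation}

Put $m=\lfloor(n/L)^{1/K}\rfloor$. Since $n/L\ge K^K$, we have $m\ge K$, and hence $m^K\ge n/(3L)$. Since $n<(K+1)^{2K+2+A}$, we have $m\le K^3$ when $n$ is large. Now $M_n\ge M_L\otimes M_{m^K}\ge Z_K^{\otimes K}\otimes M_{m^K}$. Corollary~\ref{cor:zig} and the inequality $(K-2)^K\ge K^K/27$ give
\[
\Q(M_n)\ \ge\ \frac{K^K}{27}\cdot\frac{n^2}{9L^2}\cdot\frac1{74K^7}.
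\]
Together with~\eqref{eq:L}, this yields
\[
f(n)\ \le\ C\,K^{A+7}f(L-1)
\]
for an absolute constant $C$.

When $n$ is large we have $A\le K\le\log n$, and so $L\le K^{K+A}\le n^{2/3}$. Therefore $F(x)=\max_{1\le n\le x}f(n)$ satisfies
\[
F(x)\ \le\ (\log x)^{A+8}\,F(x^{2/3})
\]
for all large $x$. Iterating this $O(\log\log x)$ times gives $F(x)\le2^{O((\log\log x)^2)}$.
\end{proof}

\section{Geometric rank versus border rank of the catalyst}\label{sec:gr}

One might hope to prove $\gamma=1$ by showing that $Z_K$ has border rank $K+o(K)$. The computation of $\GR(M_2)$ in~\cite{KMZ} rules this out.

\begin{theorem}\label{thm:border}
For every $K\ge3$ we have $\bQ(Z_K\otimes M_2)\ge4(K-2)$. Consequently,
\[
\bR(Z_K)\ge\tfrac43(K-2).
\]
\end{theorem}

\begin{proof}
Use Example~\ref{ex:zig} with $D=1$ and $m=2$, and the positions from the proof of Theorem~\ref{thm:key}. Multiply each $x$-variable of position $t$ by $\eps^{-2t^2}$. Multiply each $y$-variable and each $z$-variable of position $t$ by $\eps^{t^2}$. By~\eqref{eq:par}, a term of defect $d$ is multiplied by $\eps^{2d^2}$. The constant coefficient consists of the $4(K-2)$ terms of defect zero, which form an identity tensor. This proves the first claim.

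Geometric rank is monotone under $\unlhd$ and additive under $\oplus$, and it satisfies $\GR(I_r)=r$ and $\GR(M_2)=3$ \cite[Sections~4--6]{KMZ}. If $Z_K\unlhd I_r$, then
\[
I_{4(K-2)}\ \unlhd\ Z_K\otimes M_2\ \unlhd\ M_2^{\oplus r},
\]
and so $4(K-2)\le3r$.
\end{proof}

\begin{remark}
The same argument applies to $Z_K^{\otimes D}\otimes M_{2^D}$ and gives only $\bR(Z_K^{\otimes D})\ge\frac43(K-2)^D$ for $D\ge1$, since $\GR(M_{2^D})=\frac34\cdot4^D$. The factor $\frac43$ does not grow with $D$. So this argument conflicts neither with the asymptotic rank conjecture nor with the hypothesis of Theorem~\ref{thm:lin}.
\end{remark}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item It remains open whether $\Q(M_n)=o(n^2)$. By Theorem~\ref{thm:am}, a proof that extends to direct sums would give explicit tensors of superlinear rank. Is there an approach that is specific to a single copy of $M_n$?
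\item The restrictions of $I_r\otimes M_n$ that arise in Lemma~\ref{lem:trade} are special: each variable of the resulting diagonal involves only one matrix entry, across the $r$ copies. For superlinear rank it would be enough to prove the bound $o(rn^2)$ for restrictions of this form. Is there a removal lemma for them?
\item Is $\gamma=1$? More generally, is every minimal spectral point bounded by the largest dimension on every tight tensor?
\item Can the diagonals of Theorem~\ref{thm:spec} be obtained by zeroing out? If so, then $\gamma=1$ would give Ruzsa--Szemer\'edi graphs that are denser than those of Behrend type.
\item For which other tensors $T$ is $\sup_S\Q(S\otimes T)/s$, taken over all $s$ and all $S\in\FF^{s\times s\times s}$, within a constant factor of $\GR(T)$?
\end{itemize}

\begin{thebibliography}{CGLVW21}

\bibitem[AB23]{AB}
Josh Alman and Jaros\l aw B\l asiok.
Matrix multiplication and number on the forehead communication.
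In \emph{Computational Complexity Conference (CCC)}, 2023. arXiv:2302.11476.

\bibitem[AFT11]{AFT}
Boris Alexeev, Michael A. Forbes, and Jacob Tsimerman.
Tensor rank: some lower and upper bounds.
In \emph{Conference on Computational Complexity (CCC)}, 2011.

\bibitem[ALP26]{ALP}
Josh Alman, Baitian Li, and Kevin Pratt.
The edge of the asymptotic spectrum of tensors, 2026. arXiv:2604.01386.

\bibitem[Beh46]{Beh}
Felix A. Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.

\bibitem[BK24]{BK}
Andreas Bj\"orklund and Petteri Kaski.
The asymptotic rank conjecture and the set cover conjecture are not both true.
In \emph{Symposium on Theory of Computing (STOC)}, 2024.

\bibitem[CGLVW21]{CGLVW}
Austin Conner, Fulvio Gesmundo, Joseph M. Landsberg, Emanuele Ventura, and Yao Wang.
Towards a geometric approach to Strassen's asymptotic rank conjecture.
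\emph{Collect. Math.}, 72:63--86, 2021.

\bibitem[CVZ23]{CVZ}
Matthias Christandl, P\'eter Vrana, and Jeroen Zuiddam.
Universal points in the asymptotic spectrum of tensors.
\emph{J. Amer. Math. Soc.}, 36(1):31--79, 2023.

\bibitem[DMZ22]{DMZ}
Harm Derksen, Visu Makam, and Jeroen Zuiddam.
Subrank and optimal reduction of scalar multiplications to generic tensors.
In \emph{Computational Complexity Conference (CCC)}, 2022.

\bibitem[EGOW18]{EGOW}
Klim Efremenko, Ankit Garg, Rafael Oliveira, and Avi Wigderson.
Barriers for rank methods in arithmetic complexity.
In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2018.

\bibitem[EHPS24]{EHPS}
Christian Elsholtz, Zach Hunter, Laura Proske, and Lisa Sauermann.
Improving Behrend's construction: smaller sets without progressions are not optimal in the integers and over finite fields (cited for the improved constant in Behrend's bound), 2024. arXiv:2406.12290.

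\bibitem[FLN+02]{FLN}
Eldar Fischer, Eric Lehman, Ilan Newman, Sofya Raskhodnikova, Ronitt Rubinfeld, and Alex Samorodnitsky.
Monotonicity testing over general poset domains.
In \emph{Symposium on Theory of Computing (STOC)}, 2002.

\bibitem[Gre21]{Gre}
Ben Green.
Lower bounds for corner-free sets.
\emph{New Zealand J. Math.}, 51:1--2, 2021.

\bibitem[JLLOS25]{JLLOS}
Michael Jaber, Yang P. Liu, Shachar Lovett, Anthony Ostuni, and Mehtaab Sawhney.
Quasipolynomial bounds for the corners theorem, 2025. arXiv:2504.07006.

\bibitem[KM23]{KM}
Zander Kelley and Raghu Meka.
Strong bounds for 3-progressions.
In \emph{Symposium on Foundations of Computer Science (FOCS)}, 2023.

\bibitem[KMZ23]{KMZ}
Swastik Kopparty, Guy Moshkovitz, and Jeroen Zuiddam.
Geometric rank of tensors and subrank of matrix multiplication.
\emph{Discrete Anal.}, 2023:1. doi:10.19086/da.73322.

\bibitem[LS21]{LS}
Nati Linial and Adi Shraibman.
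Larger corner-free sets from better NOF exactly-$N$ protocols.
\emph{Discrete Anal.}, 2021.

\bibitem[Pra23]{Pra}
Kevin Pratt.
On generalized corners and matrix multiplication, 2023. arXiv:2309.03878.

\bibitem[Rog50]{Rog}
C. A. Rogers.
A note on coverings and packings.
\emph{J. London Math. Soc.}, 25:327--331, 1950.

\bibitem[RS78]{RS}
Imre Z. Ruzsa and Endre Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976), Vol.~II}, pages 939--945. North-Holland, 1978.

\bibitem[Str87]{Str87}
Volker Strassen.
Relative bilinear complexity and matrix multiplication.
\emph{J. Reine Angew. Math.}, 375/376:406--443, 1987.

\bibitem[Str88]{Str88}
Volker Strassen.
The asymptotic spectrum of tensors.
\emph{J. Reine Angew. Math.}, 384:102--152, 1988.

\bibitem[Str94]{Str94}
Volker Strassen.
Algebra and complexity.
In \emph{First European Congress of Mathematics, Vol.~II}, pages 429--446. Birkh\"auser, 1994.

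\end{thebibliography}

\end{document}
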